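\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{assum}{Assumption}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\uY}{\underline{Y}}

\title{The leftmost particle of branching subordinators:\\ a short proof of the sub-linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A branching subordinator is a system of particles on $[0,\infty)$ that move by non-negative jumps and reproduce, possibly at infinite rate and with infinitely many children at a time. Kagan and V\'echambre proved that, for stable-like trajectories and a super-exponential intensity of births, the position of the leftmost particle is of order $t^{\gamma}$ for an explicit $\gamma\in(0,1)$. We give a short and elementary proof of their theorem. The upper bound, which is the difficult half, is obtained by ignoring birth times and following a single line of descent. The proof allows particles to jump when they branch, and it gives the order of growth for trajectories that are not stable-like.
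\end{abstract}

\section{Introduction}\label{Intro}

We study branching subordinators, the particle systems in which every individual follows its own subordinator and, at Poissonian times, places children to the right of the position it occupied. They were defined by Kagan and V\'echambre \cite{KV}, building on the branching L\'evy processes of Bertoin and Mallein \cite{BM}. Since nothing ever moves to the left, they make sense without any exponential moment condition, and their leftmost particle may then grow like a power of time smaller than one. The aim of this paper is to give a simple proof of this fact, which is the main theorem of \cite{KV}.

Let $\cQ$ be the set of non-decreasing sequences $\bm{x}=(x_i)_{i\geq1}$ in $[0,\infty]$ that tend to $\infty$. Throughout, $\Lambda$ is a measure on $\cQ$ that charges neither $(0,\infty,\infty,\ldots)$ nor $(\infty,\infty,\ldots)$ and satisfies
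\begin{align}\label{standing}
\int_{\cQ}(1\wedge x_1)\Lambda(\dd\bm{x})<\infty,\qquad \Lambda(x_2<\infty)>0,\qquad \mu([0,a))<\infty\ \text{ for all } a>0,
\end{align}
where $\mu$ is the measure on $[0,\infty)$ given by $\mu(A):=\int_{\cQ}\sharp\{i\geq2;\ x_i\in A\}\,\Lambda(\dd\bm{x})$.

The branching subordinator $Y$ with characteristic couple $(0,\Lambda)$, where $0$ refers to the absence of drift, is built as follows. Particles are labeled by the set $\cU$ of finite words of positive integers. The empty word $\varnothing$ is the initial particle and the length $|u|$ is the generation of $u$. Let $(\cP_u)_{u\in\cU}$ be independent Poisson point processes on $(0,\infty)\times\cQ$ with intensity $\dd s\otimes\Lambda$. The distance traveled by $u$ up to age $s$ is
\[
\xi_u(s):=\sum_{(r,\bm{x})\in\cP_u,\ r\leq s}x_1<\infty.
\]
For each atom $(s,\bm{x})$ of $\cP_u$ and each $i\geq2$ with $x_i<\infty$, the particle $u$ has at age $s$ a child with displacement $x_i$. Almost surely, $u$ has infinitely many children. We list them as $u1,u2,\ldots$ by a fixed rule that uses only $\cP_u$, and we write $s_{uj}$ and $z_{uj}$ for the age and the displacement attached to $uj$. The birth times $b_u$ and the birth positions $V_u$ are defined by $b_\varnothing=V_\varnothing=0$ and
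\begin{align}\label{defV}
b_{uj}:=b_u+s_{uj},\qquad V_{uj}:=V_u+\xi_u(s_{uj}-)+z_{uj}.
\end{align}
At time $t\geq b_u$ the particle $u$ sits at $Y_u(t):=V_u+\xi_u(t-b_u)$, and our object of study is
\[
\uY(t):=\inf\{Y_u(t);\ u\in\cU,\ b_u\leq t\}.
\]
Positions do not decrease along ancestral lines, so $\uY$ is non-decreasing. Appendix \ref{construction} contains the routine verifications, including the agreement with the definition in \cite{KV}.

\subsection{Examples of branching subordinators}\label{exampleintro}

Fix $\alpha,\beta\in(0,1)$ and let $\bm{y}:=(1+(\log i)^{\beta})_{i\geq1}\in\cQ$. Under $\Lambda_\beta:=\delta_{\bm{y}}$, a particle branches at rate $1$, and at each branching it jumps by $1$ and has infinitely many children. We add a stable motion by setting $\Lambda_{\alpha,\beta}:=\Lambda_\beta+\tilde\nu_\alpha$, where $\tilde\nu_\alpha$ is the image of the measure $\frac{\alpha}{\Gamma(1-\alpha)}z^{-1-\alpha}\dd z$ on $(0,\infty)$ by $z\mapsto(z,\infty,\infty,\ldots)$. Both measures are variants of the example with rare infinite branchings of \cite{KV}. The theorem of that paper covers neither of them, since here jumps and births occur together.

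\subsection{Some more definitions}\label{moredef}

For $a>0$ and $\lambda\geq0$, let $F_{a,\lambda}(\bm{x}):=\sum_{i\geq2}e^{-\lambda x_i}\un_{\{x_i<a\}}$ and
\[
\phi(\lambda):=\int_{\cQ}(1-e^{-\lambda x_1})\Lambda(\dd\bm{x}),\qquad
M_a(\lambda):=\int_{\cQ}F_{a,\lambda}\,\dd\Lambda,\qquad
M_{2,a}(\lambda):=\int_{\cQ}F_{a,\lambda}^2\,\dd\Lambda.
\]
Thus $\E[e^{-\lambda\xi_u(t)}]=e^{-t\phi(\lambda)}$ and $M_a(\lambda)=\int_{[0,a)}e^{-\lambda z}\mu(\dd z)<\infty$. We also set
\[
\cL:=\lim_{\lambda\to\infty}\phi(\lambda)-\mu(\{0\})\in(-\infty,\infty].
\]

\subsection{Main results}\label{secmainres}

\subsubsection{Classical results and linear behavior}

For a supercritical branching random walk whose intensity of births has a finite exponential moment, the minimal position has an asymptotic speed, by the theorem of Hammersley \cite{Hammersley}, Kingman \cite{Kingman} and Biggins \cite{Biggins}. Its transposition to branching subordinators is discussed in \cite{KV}. It is also shown there, without exponential moments, that $\uY$ almost surely diverges if $\cL>0$ and stays bounded if $\cL<0$ \cite[Proposition 1.3]{KV}. We do not use these results.

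\subsubsection{Sub-linear behavior}

The next three assumptions are those with the same numbers in \cite{KV}. The first one concerns the small jumps of a particle.

\begin{assum}\label{A1}
As $\lambda\to\infty$, $\phi(\lambda)\sim C\lambda^{\alpha}$ for some $C>0$ and $\alpha\in(0,1)$.
\end{assum}

The second one prescribes a super-exponential growth for the intensity of births.

\begin{assum}\label{A2}
For some $\sigma>0$,
\[
0<\liminf_{a\to\infty}\frac{\log\mu([0,a))}{a^{1+\sigma}}\leq\limsup_{a\to\infty}\frac{\log\mu([0,a))}{a^{1+\sigma}}<\infty.
\]
\end{assum}

The third one prevents this intensity from being carried by very rare branchings.

\begin{assum}\label{A3}
With $\sigma$ as in Assumption \ref{A2}, there exists $c_0>0$ such that
\[
\limsup_{a\to\infty}\frac{M_{2,a}(ca^{\sigma})}{M_a(ca^{\sigma})^2}<\infty\qquad\text{for every } c\in(0,c_0].
\]
\end{assum}

\begin{theo}\label{main}
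Suppose that \eqref{standing} and Assumptions \ref{A1}, \ref{A2} and \ref{A3} hold, and let $\gamma:=\frac{1}{\alpha+(1-\alpha)(1+\sigma)}$. Then, almost surely,
\begin{align}\label{asymp}
0<\liminf_{t\to\infty}\frac{\uY(t)}{t^{\gamma}}\leq\limsup_{t\to\infty}\frac{\uY(t)}{t^{\gamma}}<\infty.
\end{align}
\end{theo}

This is \cite[Theorem 1.5]{KV} with two hypotheses left out. One of them amounts to $M_{2,a}(0)<\infty$ for all $a$, and already follows from Assumption \ref{A3}. The other, Assumption 4 of \cite{KV}, is a real restriction: it requires $\Lambda(0<x_1\leq x_2<\infty)=0$, so that no particle jumps while branching.

Our proof uses so little about $\phi$ that we may as well write it for any $\Lambda$ with $\cL>0$. In that case $\phi$ is positive on $(0,\infty)$ and we put
\[
h(a):=\frac{a^{1+\sigma}}{\phi(a^{\sigma})},\qquad a>0.
\]
As $\phi$ is concave and vanishes at $0$, the ratio $h(a)/a$ is non-decreasing. Hence $h$ is a continuous increasing bijection of $(0,\infty)$, and its inverse $g$ satisfies
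\begin{align}\label{subhom}
g(rt)\leq r\,g(t)\qquad\text{for all } r\geq1,\ t>0.
\end{align}

\begin{theo}\label{general}
Suppose that \eqref{standing} and Assumptions \ref{A2} and \ref{A3} hold, and that $\cL>0$. Then there is a deterministic $R\in[1,\infty)$ such that, almost surely, $g(t)/R\leq\uY(t)\leq R\,g(t)$ for all large $t$.
\end{theo}

Under Assumption \ref{A1} we have $\cL=\infty$ and $h(a)\sim a^{1+\sigma-\alpha\sigma}/C=a^{1/\gamma}/C$, so $g(t)\sim(Ct)^{\gamma}$. Theorem \ref{main} is therefore a special case of Theorem \ref{general}. For the examples of Section \ref{exampleintro} we get the following.

\begin{cor}\label{corex}
The estimate \eqref{asymp} holds almost surely with $\gamma=\beta$ when $\Lambda=\Lambda_\beta$, and with $\gamma=\frac{\beta}{\alpha\beta+1-\alpha}$ when $\Lambda=\Lambda_{\alpha,\beta}$.
\end{cor}

Here is the idea of the upper bound. Since $\uY$ is non-decreasing,
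\begin{align}\label{key}
\uY(t)\leq\uY(b_u+t)\leq V_u+\xi_u(t)\qquad\text{for all } u\in\cU,\ t\geq0.
\end{align}
So it is enough to find a slow particle with a low birth position, and it does not matter when this particle is born. With probability bounded away from zero, a particle has $e^{ca^{1+\sigma}}$ children born within distance $2a$ of its own birth position. With overwhelming probability, such a family contains a child that travels at most $a$ during a time of order $h(a)$, and a child that has the same kind of family at scale $2a$. The first child is used in \eqref{key} and the second one continues the line of descent. They need not be the same child, so the dependence between the motion and the reproduction of a particle plays no role.

In comparison, the proof of \cite[Section 4.2]{KV} works in real time, in a sequence of truncated systems, and follows the leftmost among the particles born in each dyadic time interval. It has to show that this particle is unique and that its branchings form a Poisson point process, which is where Assumption 4 is used. It then estimates the probability that a child is slow, as a function of its displacement, by an exponential change of measure and the asymptotics of $\phi'$, $\phi''$ and $(\phi')^{-1}$. None of these steps is needed here.

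Several ingredients are borrowed. Our lower bound is the first moment argument of \cite[Section 4.1]{KV}, except that we derive the first moment estimate directly instead of taking it from \cite[Theorem 1.1(ii)]{BM}. The use of geometric scales and the weighted sum in the proof of Lemma \ref{fertile}, with its two moments, also come from \cite{KV}. Building a path step by step through individuals with larger and larger families is the method used by Amini, Devroye, Griffiths and Olver \cite[Section 3]{ADGO} to prove the explosion of heavy-tailed branching random walks. Finally, bounds on the lower tail of a subordinator such as \eqref{smallball} are classical, see Fristedt and Pruitt \cite{FP}.

\subsubsection{Organization of the paper}

Section \ref{applications} treats the two examples. Section \ref{proofs} proves Theorem \ref{general}, and with it Theorem \ref{main}. Appendix \ref{construction} concerns the construction of the process.

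\section{Application to two examples: proof of Corollary \ref{corex}}\label{applications}

In both examples, $\mu([0,1])=0$ and $\mu([0,a))=\sharp\{i\geq2;\ \log i<(a-1)^{1/\beta}\}$ for $a>1$. Hence \eqref{standing} holds, and so does Assumption \ref{A2} with $1+\sigma=1/\beta$. Assumption \ref{A3} holds because $M_{2,a}(\lambda)=F_{a,\lambda}(\bm{y})^2=M_a(\lambda)^2$. For $\Lambda_{\alpha,\beta}$ we have $\phi(\lambda)=\lambda^{\alpha}+1-e^{-\lambda}$, and Theorem \ref{main} applies. For $\Lambda_\beta$ we have $\phi(\lambda)=1-e^{-\lambda}$, so $\cL=1$ and $g(t)\sim t^{\beta}$, and Theorem \ref{general} applies. \qed

\section{Sub-linear behavior: proof of Theorems \ref{main} and \ref{general}}\label{proofs}

We work under the hypotheses of Theorem \ref{general}. We will find constants $K\geq1$ and $c\in(0,1]$ such that, almost surely, for all large integers $k$,
\begin{align}
\uY\big(Kh(2^k)\big)&\geq2^k,\label{lower}\\
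\uY\big(\tfrac{c}{2}h(2^k)\big)&\leq6\cdot2^k.\label{upper}
\end{align}
This is enough. Indeed, for large $t$, choose $k$ and $l$ with $2^k\leq g(t/K)<2^{k+1}$ and $2^{l-1}<g(2t/c)\leq2^l$. Then $Kh(2^k)\leq t\leq\frac{c}{2}h(2^l)$, so the monotonicity of $\uY$ and \eqref{subhom} give
\[
\frac{g(t)}{2K}\leq2^k\leq\uY(t)\leq6\cdot2^l\leq\frac{24}{c}\,g(t).
\]

We use three textbook facts, in which $\cP$ is a Poisson point process with intensity $\dd s\otimes\Lambda$.
\begin{itemize}
\item The compensation formula \cite[Section O.5]{Bertoin}: if $H\geq0$ is predictable, then $\E\sum_{(s,\bm{x})\in\cP}H_s(\bm{x})=\iint\E[H_s(\bm{x})]\,\dd s\,\Lambda(\dd\bm{x})$.
\item Campbell's formulas \cite[Section 3.2]{KingmanBook}: if $F\geq0$ is $\Lambda$-integrable, then $\sum_{(s,\bm{x})\in\cP,\,s\leq1}F(\bm{x})$ has mean $\int F\,\dd\Lambda$ and variance $\int F^2\,\dd\Lambda$.
\item The Paley--Zygmund inequality: if $S\geq0$ and $0<\E[S^2]<\infty$, then $\P(S\geq\E[S]/2)\geq\E[S]^2/(4\E[S^2])$.
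\end{itemize}

\subsection{Lower bound}

The bound \eqref{lower} comes from the following first moment estimate.

\begin{lemma}\label{firstmoment}
For all $a,t,\lambda>0$, we have $\P(\uY(t)<a)\leq\exp\big(\lambda a-t(\phi(\lambda)-M_a(\lambda))\big)$.
\end{lemma}

\begin{proof}
For $n\geq0$ and $t\geq0$, let
\[
f_n(t):=\E\sum_{|u|=n,\ b_u\leq t}e^{-\lambda Y_u(t)}\un_{\{Y_u(t)<a\}},
\]
so that $f_0(t)\leq e^{-t\phi(\lambda)}$. If $u=jv$ contributes to $f_{n+1}(t)$, then $s_j\leq t$, $z_j<a$ and $Y_u(t)-V_j<a$. Moreover $Y_u(t)-V_j$ is the position of $v$ at time $t-s_j$ in the system built from $(\cP_{jw})_{w\in\cU}$, which is a copy of $Y$ independent of $\cP_\varnothing$. Conditioning on $\cP_\varnothing$ and then using the compensation formula, we get
\begin{align*}
f_{n+1}(t)&\leq\E\sum_{(s,\bm{x})\in\cP_\varnothing,\ s\leq t}e^{-\lambda\xi_\varnothing(s-)}F_{a,\lambda}(\bm{x})f_n(t-s)
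=M_a(\lambda)\int_0^te^{-s\phi(\lambda)}f_n(t-s)\,\dd s.
\end{align*}
By induction, $f_n(t)\leq e^{-t\phi(\lambda)}(tM_a(\lambda))^n/n!$. The lemma follows, because Markov's inequality gives $\P(\uY(t)<a)\leq e^{\lambda a}\sum_{n\geq0}f_n(t)$.
\end{proof}

\begin{proof}[Proof of \eqref{lower}]
By \eqref{standing} and Assumption \ref{A2}, there are $A,B\geq1$ such that $\mu([0,z))\leq Ae^{Bz^{1+\sigma}}$ for all $z>0$. Take $\lambda:=2Ba^{\sigma}$. Writing $e^{-\lambda z}=\int_{\lambda z}^{\infty}e^{-y}\dd y$, we have
\[
M_a(\lambda)=\int_0^{\infty}e^{-y}\,\mu\big([0,a\wedge\tfrac{y}{\lambda})\big)\,\dd y.
\]
Since $B(a\wedge\frac{y}{\lambda})^{1+\sigma}\leq Ba^{\sigma}\frac{y}{\lambda}=\frac{y}{2}$, the integrand is at most $Ae^{-y/2}$. By dominated convergence, $M_a(\lambda)\to\mu(\{0\})$ as $a\to\infty$. As $\cL>0$, there is thus $\eta\in(0,1)$ such that, for large $a$,
\[
\phi(\lambda)-M_a(\lambda)\geq\phi(a^{\sigma})-M_a(\lambda)\geq\eta\,\phi(a^{\sigma}).
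\]
With $K:=3B/\eta$, Lemma \ref{firstmoment} then gives $\P(\uY(Kh(a))<a)\leq e^{-Ba^{1+\sigma}}$. We conclude by the Borel--Cantelli lemma along $a=2^k$.
\end{proof}

\subsection{Upper bound}

We turn to \eqref{upper}. Let $N_u(a):=\sharp\{j\geq1;\ V_{uj}-V_u\leq2a\}$. By \eqref{defV}, this is a function of $\cP_u$ alone. We first check that large families are not rare.

\begin{lemma}\label{fertile}
There are $c\in(0,1]$ and $p>0$ such that $\P\big(N_\varnothing(a)\geq e^{ca^{1+\sigma}}\big)\geq p$ for all large $a$.
\end{lemma}

\begin{proof}
By Assumption \ref{A2}, we can fix $c\in(0,c_0\wedge1]$ such that $\mu([0,a))\geq2e^{2ca^{1+\sigma}}$ for large $a$. Take $\lambda:=ca^{\sigma}$ and
\[
S:=\sum_{j:\ s_j\leq1,\ z_j<a}e^{-\lambda z_j}=\sum_{(s,\bm{x})\in\cP_\varnothing,\ s\leq1}F_{a,\lambda}(\bm{x}).
\]
This variable has mean $M_a(\lambda)$ and variance $M_{2,a}(\lambda)$. Hence, for large $a$,
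\[
\E[S]\geq e^{-\lambda a}\mu([0,a))\geq2e^{ca^{1+\sigma}}\qquad\text{and}\qquad\E[S^2]\leq D\,\E[S]^2,
\]
where the constant $D$ is provided by Assumption \ref{A3}. The Paley--Zygmund inequality yields $\P(S\geq e^{ca^{1+\sigma}})\geq1/(4D)$. If $\xi_\varnothing(1)\leq a$, then every child $j$ counted in $S$ has $V_j\leq2a$ and weight at most $1$, so $N_\varnothing(a)\geq S$. Since $\P(\xi_\varnothing(1)>a)\to0$, the lemma holds with $p:=1/(8D)$.
\end{proof}

We also need slow particles. The inequality $e^{-\lambda\xi_u(t)}\leq\un_{\{\xi_u(t)\leq a\}}+e^{-\lambda a}$ gives, for all $a,t,\lambda>0$,
\begin{align}\label{smallball}
\P(\xi_u(t)\leq a)\geq e^{-t\phi(\lambda)}-e^{-\lambda a}.
\end{align}

\begin{proof}[Proof of \eqref{upper}]
With $c$ and $p$ as in Lemma \ref{fertile}, set $n_k:=\exp(c\,2^{k(1+\sigma)})$ and $t_k:=\frac{c}{2}h(2^k)$. Call a particle $u$
\[
\text{\emph{$k$-fertile} if }\ N_u(2^k)\geq n_k,\qquad\qquad\text{\emph{$k$-slow} if }\ \xi_u(t_k)\leq2^k.
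\]
Both properties depend only on $\cP_u$. Fix an integer $m$ large enough for Lemma \ref{fertile} to apply to all $a\geq2^m$. For $k\geq m$, a given particle is $k$-fertile with probability at least $p$. By \eqref{smallball} with $a=2^k$ and $\lambda=a^{\sigma}$, and since $c\leq1$, it is $k$-slow with probability at least $n_k^{-1/2}-n_k^{-1}$.

We build a line of descent $u_m,u_{m+1},\ldots$ The initial particle has infinitely many children, which are $m$-fertile independently of each other. So almost surely one of them is $m$-fertile, and we let $u_m$ be the first one. Step $k\geq m$ starts from a $k$-fertile particle $u_k$. Its first $\lceil n_k\rceil$ children with birth position at most $V_{u_k}+2^{k+1}$ are called the candidates. We let $u_{k+1}$ be the first $(k+1)$-fertile candidate and $w_k$ be the first $k$-slow candidate. If one of these two does not exist, the construction stops.

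The particle $u_k$ belongs to generation $k-m+1$. By induction, the event that step $k$ is reached and the labels of its candidates are determined by $(\cP_v)_{|v|\leq k-m+1}$. The candidates belong to the next generation, so, given this information, their Poisson point processes are independent and have their original law. Using $1-x\leq e^{-x}$, we see that the construction stops at step $k$ with probability at most
\[
\varepsilon_k:=e^{-pn_k}+e^{1-\sqrt{n_k}}.
\]

If it never stops, then $V_{w_k}\leq V_{u_m}+\sum_{i=m}^{k}2^{i+1}\leq V_{u_m}+4\cdot2^k$ for all $k\geq m$, and \eqref{key} gives
\[
\uY(t_k)\leq V_{w_k}+\xi_{w_k}(t_k)\leq V_{u_m}+5\cdot2^k.
\]
Since $V_{u_m}$ is finite, we have shown that
\[
\P\big(\uY(t_k)\leq6\cdot2^k\text{ for all large }k\big)\geq1-\sum_{k\geq m}\varepsilon_k.
\]
The left-hand side does not depend on $m$ and the series converges. Letting $m\to\infty$ proves \eqref{upper}, which completes the proof of Theorems \ref{general} and \ref{main}.
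\end{proof}

\appendix
\section{Construction of branching subordinators}\label{construction}

We justify the statements made about the model in Section \ref{Intro}.

\medskip
\noindent\textbf{Conditions on $\Lambda$.} In \cite{KV}, the last condition of \eqref{standing} is written as the $\Lambda$-integrability of
\[
\big|\sharp\{i\geq1;\ x_i<a\}-1\big|=\un_{\{x_1\geq a\}}+\sharp\{i\geq2;\ x_i<a\}.
\]
The two forms are equivalent, because the first condition of \eqref{standing} gives $\Lambda(x_1\geq a)<\infty$. The sets $\{x_1>1/n\}\cup\{x_2<n\}$ have finite measure and cover $\cQ$ up to a null set, so $\Lambda$ is $\sigma$-finite and the processes $\cP_u$ exist.

\medskip
\noindent\textbf{Labels.} The pairs (age, displacement) of the children of $u$ have mean measure $\dd s\otimes\mu$, so each bounded set contains finitely many of them. There are infinitely many in total because $\Lambda(x_2<\infty)>0$. We list these pairs $(s,z)$, with multiplicity, by increasing value of $s+z$, breaking ties by the value of $s$.

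\medskip
\noindent\textbf{Monotonicity of $\uY$.} Let $t\leq t'$, let $b_u\leq t'$, and let $v$ be the last particle on the line from $\varnothing$ to $u$ such that $b_v\leq t$. If $v=u$, then $Y_u(t')\geq Y_v(t)$. Otherwise the next particle $vj$ on this line has $s_{vj}>t-b_v$, so $Y_u(t')\geq V_{vj}\geq V_v+\xi_v(t-b_v)=Y_v(t)$. Hence $\uY(t')\geq\uY(t)$.

\medskip
\noindent\textbf{Agreement with \cite{KV}.} In \cite[Appendix A]{KV}, the process is the increasing limit, as $a\to\infty$, of nested systems $Y^a$ that branch at finite rate. Each particle of $Y^a$ carries two independent objects. The first is a Poisson point process of branchings, governed by the restriction of $\Lambda$ to $\{x_2<a\}$, at which the particle jumps by $x_1$ and only the children with displacement less than $a$ are created. The second is a subordinator made of the jumps $x_1$ governed by the restriction of $\Lambda$ to $\{x_2\geq a\}$.

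Splitting $\cP_u$ according to whether $x_2<a$ produces these two independent objects. So, if we remove from our system every child with displacement at least $a$, together with its descendants, we obtain the nested systems $Y^a$, up to the labels. A particle has finitely many ancestors, so it is kept as soon as $a$ is large enough. Our system is therefore the increasing limit of the $Y^a$.

\begin{thebibliography}{9}

\bibitem{ADGO}
O.~Amini, L.~Devroye, S.~Griffiths and N.~Olver.
On explosions in heavy-tailed branching random walks.
\emph{Ann. Probab.} 41(3B):1864--1899, 2013.

\bibitem{Bertoin}
J.~Bertoin.
\emph{L\'evy Processes}.
Cambridge University Press, 1996.

\bibitem{BM}
J.~Bertoin and B.~Mallein.
Infinitely ramified point measures and branching L\'evy processes.
\emph{Ann. Probab.} 47(3):1619--1652, 2019.

\bibitem{Biggins}
J.~D.~Biggins.
The first- and last-birth problems for a multitype age-dependent branching process.
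\emph{Adv. Appl. Probab.} 8(3):446--459, 1976.

\bibitem{FP}
B.~E.~Fristedt and W.~E.~Pruitt.
Lower functions for increasing random walks and subordinators.
\emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete} 18:167--182, 1971.

\bibitem{Hammersley}
J.~M.~Hammersley.
Postulates for subadditive processes.
\emph{Ann. Probab.} 2(4):652--680, 1974.

\bibitem{KV}
A.~Kagan and G.~V\'echambre.
The leftmost particle of branching subordinators.
arXiv:2409.16617, 2024.

\bibitem{Kingman}
J.~F.~C.~Kingman.
The first birth problem for an age-dependent branching process.
\emph{Ann. Probab.} 3(5):790--801, 1975.

\bibitem{KingmanBook}
J.~F.~C.~Kingman.
\emph{Poisson Processes}.
Oxford University Press, 1993.

\end{thebibliography}

\end{document}
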